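\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\let\mc\mathcal
\let\on\operatorname
\let\al\alpha
\let\eps\varepsilon
\let\la\lambda
\let\si\sigma
\let\ka\kappa
\let\der\partial
\let\ox\otimes

\begin{document}

\title[The Number of Summations in a Hypergeometric Sum]
{The Number of Summations\\ in a Hypergeometric Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge1$ we exhibit a terminating $m$-fold hypergeometric sum, with one free index
and rational terms, that is not a polynomial in hypergeometric sums with fewer than $m$
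summations. Hence the hierarchy of hypergeometric multisums is strict at every level.
The sum is the $n$-th Taylor coefficient of a product of $m+1$ hypergeometric series.
The obstruction is the corank of the Bethe ansatz equations that govern the
$p$-curvature of its recurrence.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: Hypergeometric multisum, difference module, $p$-curvature,
Bethe ansatz equations

\noindent
{\it 2020 Mathematics Subject Classification\/}: 33C70, 33F10, 39A06, 12H10\par}

{\small\tableofcontents\par}

\section{Introduction}

Explicit answers in combinatorics and in the theory of special functions often take the form of
multiple hypergeometric sums. The number of summation signs is the simplest measure of the
complexity of such an answer, and unexpected identities frequently lower it. For instance,
by \cite{St},
\[
\sum_{k,j}\binom nk\binom{n+k}k\binom kj^3=\sum_k\binom nk^2\binom{n+k}k^2 .
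\]
Does some fixed number of summations always suffice? We prove that it does not, and that every
additional summation produces new sequences of rational numbers.

\smallskip
We identify two sequences if they agree for large $n$. Sequences then form an algebra over
the field $\K=\C(n)$. An {\it $r$-fold hypergeometric sum\/} is a sequence
\begin{equation}
\label{sum}
f(n)=\sum_{k\in\Z^r,\ (n,k)\in\Pi}P(n,k)\,w^nz^k\prod_{i=1}^L
\Gamma(a_in+b_i\cdot k+c_i)^{\pm1}.
\end{equation}
Here $\Pi\subset\R\times\R^r$ is a rational polyhedron with bounded fibers over $\R$,
$P$ is a complex polynomial, $w\in\C^\times$, $z\in(\C^\times)^r$, $a_i\in\Q$,
$b_i\in\Z^r$, and $c_i\in\C$. All factors are assumed finite at the points of summation.
There is no bound on $L$ or on the slopes $a_i,b_i$. Let $\mc R_r$ be the $\K$-algebra generated
by the sums with at most $r$ summations.

\smallskip
Fix $m\ge1$ and complex numbers $\rho=(\rho_{l,i})$, where $l=0,\dots,m$ and $i=1,\dots,9$. Set
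\begin{equation}
\label{S}
Q_l(y)=y\prod_{i=1}^9(y^2-\rho_{l,i}^2),\qquad
S(n)=\sum_{\substack{k_0+\dots+k_m=n\\ k_l\ge0}}\ \prod_{l=0}^m\frac1{Q_l(1)\cdots Q_l(k_l)}\,.
\end{equation}
If no $\rho_{l,i}$ is an integer, $S$ is an $m$-fold hypergeometric sum.

\begin{thm}
\label{main}
Assume that $1$ and the numbers $\rho_{l,i}$ are linearly independent over $\Q$. Then
$S\notin\mc R_{m-1}$. Moreover, the minimal recurrence of $S$ has no nonzero solution
in $\mc R_{m-1}$.
\end{thm}

The theorem applies when the $\rho_{l,i}^2$ are distinct primes. In that case all terms of
\eqref{S} are rational numbers.

\smallskip
The proof has three steps. First, we show that a shorter formula for one such $\rho$ forces
a relation between difference modules for generic $\rho$. Second, we reduce this relation to
characteristic $p$, where it becomes an identity between solutions of two systems of
Bethe ansatz equations. Third, we differentiate the identity with respect to the parameters.
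The Hessian attached to an $r$-fold sum blows up in at most $r$ directions, whereas the Hessian
attached to $S$ blows up in $m$ directions.

\subsection{An example with two factors}

Some condition on the degree of the $Q_l$ is necessary. Take $m=1$, replace $Q_l$ by
$y(y-\rho_l)$, and put $\rho_+=\rho_0+\rho_1$. The Chu--Vandermonde identity removes the summation:
\begin{equation}
\label{CV}
\frac{S(n-1)}{S(n)}=\frac{n(n-\rho_0)(n-\rho_1)(n-\rho_+)}{(2n-\rho_+)(2n-\rho_+-1)}\,.
\end{equation}
The Bethe ansatz equations of this sum are $Q_0(y_0)=Q_1(y_1)=u$ and $y_0+y_1=n$.
They have exactly one solution, and for that solution
\[
u=\frac{n(n-\rho_0)(n-\rho_1)(n-\rho_+)}{(2n-\rho_+)^2}\,.
\]
In characteristic $p>2$, the product of $p$ consecutive shifts of \eqref{CV} is obtained from $u$
by applying the map $y\mapsto y^p-y$ to $n,\rho_0,\rho_1$. Thus the function $u$ can be read off
from the recurrence, whichever formula for the sequence is used.

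\medskip
Two related questions are not answered here.
\begin{itemize}
\item Is the hierarchy strict for sums in which all $c_i$ are rational, such as sums of
products of binomial coefficients? Our first step needs irrational parameters.
\item Can the least $r$ with $f\in\mc R_r$ be computed from a recurrence for $f$?
\end{itemize}

\subsection{Earlier work}

Wilf and Zeilberger \cite{WZ} proved that proper hypergeometric multisums satisfy linear
recurrences with polynomial coefficients. Zeilberger asked about the converse, and Garoufalidis
\cite{G} found a holonomic sequence that is not a balanced multisum. Passing from a recurrence
to a sum is the inverse problem of creative telescoping, see \cite{CK}. Formulas without
summation are detected by Petkov\v sek's algorithm \cite{P}. We know of no earlier result
that excludes $r$-fold sums, for arbitrary $r$, for a multisum with one free index.

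For diagonals of rational functions, Harder and Kramer-Miller \cite{HK} proved that the number of
variables is unbounded, using the nilpotence of local monodromy. That invariant does not bound
the number of summations: the single sum $\sum_{k=1}^n(-1)^{k-1}\binom nk k^{-j}$
grows like $(\log n)^j/j!$ for every $j\ge 1$.

Our proof uses several known ideas. Tarasov and Varchenko \cite{TV} described eigenvalues of the
$p$-curvature of qKZ-type connections by Bethe ansatz equations in Artin--Schreier variables;
see also \cite{EV}. Lemma \ref{bethe} is a version of that description for arbitrary sums.
Lemma \ref{simpson} is an argument of Simpson \cite{Si}. A Lie algebra argument like the one in
Theorem \ref{ratio} is used by Fres\'an and Jossen \cite{FJ} to handle polynomials in
hypergeometric series. Lemma \ref{rank} is a valuative form of the classical fact that
the corank of a Lagrangian singularity is at most the number of variables of a generating
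family \cite{AGV}.

\medskip
The material is arranged in the following way.
\begin{itemize}
\item {\bf Sections \ref{s2} and \ref{s3}:} We attach difference modules to hypergeometric sums.
\item {\bf Sections \ref{s4} -- \ref{s6}:} We carry out the three steps of the proof.
\end{itemize}
Section \ref{s7} records special cases. Appendix \ref{appA} studies the Bethe ansatz equations
of $S$, and Appendix \ref{appB} proves the transcendence lemma needed in the first step.

\section{Difference modules}
\label{s2}

\subsection{Definition}

Let $q\ge1$. A {\it $q$-module\/} is a finite-dimensional $\K$-space with an additive bijection $T$
such that $T(f(n)v)=f(n+q)Tv$. Replacing $T$ by a power, we may replace $q$ by a multiple.
For a sequence $f$, let $\langle f\rangle_q$ be the $\K$-span of the sequences $f(n+jq)$, $j\in\Z$.

The $q$-modules form a neutral Tannakian category over $\C$. The Galois group of a given
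module becomes connected when $q$ is replaced by a suitable multiple, see
\cite[Corollary 1.17, Proposition 1.20, Section 1.4]{PS}.

\subsection{Mellin transform}
\label{mellin}

The algebra $\C[n]\langle T^{\pm1}\rangle$ is the algebra of differential operators on the torus
$\C^\times$ with coordinate $T$, where $n=-qT\der_T$. We recall some standard facts, see \cite{LS}.
The functor $\mc N\mapsto\K\ox_{\C[n]}\mc N$ is exact and takes holonomic $\mc D$-modules to
$q$-modules. The simple modules that it kills are the regular connections of rank one on
$\C^\times$. The remaining simple modules correspond bijectively to the simple $q$-modules.
The tensor product of $q$-modules corresponds to the top direct image under the multiplication
map $\C^\times\times\C^\times\to\C^\times$.

\subsection{$p$-Curvature}
\label{red}

Let $\Bbbk\subset\C$ be a finitely generated field, and let $\al=(\al_1,\dots,\al_N)$ be complex
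numbers algebraically independent over $\Bbbk$. Each argument below involves finitely many modules,
maps, and identities. Choose finitely generated rings $R_0\subset R\subset\C$ such that
$\on{Frac}R_0=\Bbbk$, $\al_i\in R$, and all these objects are defined over $R$.
For a large prime $p$, let $\mathfrak p\subset R$ be a prime ideal minimal over $p$, and let
$\F=\on{Frac}(R/\mathfrak p)$. A given nonzero element of $R$ lies in only finitely many
such $\mathfrak p$. By generic flatness, for large $p$ the $\al_i$ stay algebraically
independent over the image of $R_0$.

Put $h(y)=y^p-y$. This map is $\F_p$-linear and vanishes on $\F_p$. Define a ring homomorphism
\[
\phi_p:R_0[n,\al]\to\F(n),\qquad
\phi_p(\nu)=\nu^p\ \ (\nu\in R_0),\quad \phi_p(n)=h(n),\quad \phi_p(\al_i)=h(\al_i).
\]
A given nonzero element has nonzero image for large $p$. So $\phi_p$ can be applied to any given
element of $\Bbbk(n,\al)$.

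On the reduction of a $q$-module, the operator $T^p$ is $\F(n)$-linear. It is called the
{\it $p$-curvature}. Since it commutes with $T$, its characteristic polynomial has coefficients
in $\F(h(n))$.

\section{Modules of hypergeometric sums}
\label{s3}

\subsection{An enlarged class of sums}

A {\it datum of order $r$\/} is a tuple $\delta=(a,b,z,w)$, where $a\in\Q^L$, $b$ is an integer
$L\times r$ matrix whose rows generate $\Z^r$, $z\in(\C^\times)^r$, and $w\in\C^\times$.
We always choose $q$ so that $qa\in\Z^L$. For $c\in\C^L$ and $\Pi$ as in \eqref{sum}, consider
\begin{equation}
\label{esum}
\sum_{(n,k)\in\Pi}w^nz^k\prod_{i=1}^Le_i\,\Gamma\bigl((na+bk+c)_i+e_i\bigr)
\end{equation}
for $n$ in one residue class modulo $q$, extended by zero to the other $n$. This expression is
holomorphic at $e=0$. Let $\mc S_r$ be the $\K$-span of the Taylor coefficients in $e$ of all
expressions \eqref{esum} of order at most $r$. Put $\mc S_{-1}=0$. These spaces are stable under
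shifts of $n$.

\begin{lem}
\label{class}
The space $\mc S_r$ contains all sums \eqref{sum}. Translating $\Pi$ by an integer vector
changes the Taylor coefficients of \eqref{esum} by elements of $\mc S_{r-1}$.
\end{lem}

\begin{proof}
The condition on the rows of $b$ is no restriction, since we can insert the factors
$\Gamma(\frac12+k_l)\Gamma(\frac12-k_l)=(-1)^{k_l}\pi$. The polynomial $P$ is removed by the formula
$k_l+\frac12=\Gamma(k_l+\frac32)/\Gamma(k_l+\frac12)$. The factors $\Gamma^{-1}$ are removed by
\[
\Gamma(s)^{-1}=\lim_{e\to0}\pi^{-1}\sin\pi(s-e)\;\Gamma(1-s+e),
\]
because on a residue class of $n$ the sine depends on $(n,k)$ only through a sign that can be
absorbed in $w^nz^k$.

For the second statement, move the defining inequalities of $\Pi$ one at a time. The lattice points
gained or lost form finitely many polyhedral sets with bounded fibers, each lying in a rational
hyperplane. Hyperplanes $n=\on{const}$ do not matter. On any other hyperplane, after $q$ is
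enlarged, the lattice points with $n$ in a given residue class either do not exist or are
parametrized by $k=k^0+nk^1+Uk'$, $k'\in\Z^{r-1}$, with rational vectors $k^0,k^1$ and an
integer matrix $U$. This gives a sum of order $r-1$.
\end{proof}

\subsection{The module of a datum}
\label{datum}

Let $b^1,\dots,b^r$ be the columns of $b$. The variety
\[
X=\{x\in(\C^\times)^L\ :\ z_l\,x^{b^l}=1,\ \ l=1,\dots,r\}
\]
is a coset of a subtorus of dimension $L-r$. Let $\mc O=\C[X]$. Let $\mc A\subset\C[s_1,\dots,s_L]$
be generated by the linear forms $\la\cdot s$, where $\la\in\Z^L$ is orthogonal to all $b^l$.
This is a polynomial ring in $L-r$ variables. It acts on $\mc O$ by
\[
\la\cdot s\ \mapsto\ \sum_i\la_i\,(x_i-x_i\der_{x_i}),
\]
and $x^\mu(\la\cdot s)=(\la\cdot s+\la\cdot\mu)\,x^\mu$ for $\mu\in\Z^L$.

For $c\in\C^L$ and $\eta\in\Z^L$, map $\mc A$ to $\K[\eps]$ by $s\mapsto na+c+\eps\eta$, and set
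\[
E=\K[\eps]\ox_{\mc A}\mc O,\qquad T\bigl(f(n,\eps)\ox v\bigr)=f(n+q,\eps)\ox w^qx^{qa}v.
\]
Consider on $X$ the connection with coefficients in $\C[\eps]/\eps^j$ generated by
\begin{equation}
\label{conn}
x^{c+\eps\eta}\exp(-x_1-\dots-x_L).
\end{equation}
By its definition, $E/\eps^jE$ is the Mellin transform of the top direct image of this connection
under the map $w^qx^{qa}:X\to\C^\times$. In particular, it is a $q$-module. Let $E'$ be the
quotient of $E$ by its $\eps$-power torsion, and put
\[
\bar E(\delta,c,\eta)=E'/\eps E'.
\]
Since $E/\eps E$ is finite-dimensional,
\begin{equation}
\label{stab}
\bar E(\delta,c,\eta)\simeq\eps^{j-1}E/\eps^jE\qquad\text{for large }j.
\end{equation}

\subsection{Good directions}
\label{good}

The monomials $x^\mu$ with $\sum|\mu_i|\le j$ span a subspace of $\mc O$ of dimension $O(j^{L-r})$,
and each $\la\cdot s$ increases $j$ by at most one. Hence $\mc O$ has finite rank over $\mc A$.
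Choose elements $v_\nu\in\mc O$ that form a basis over $\on{Frac}\mc A$. Choose a nonzero
$g\in\mc A$ with the following properties.
\begin{enumerate}
\item[(a)] The elements $g\cdot1$ and $g\cdot(x_i^{\pm1}v_\nu)$ belong to $\sum_\nu\mc Av_\nu$.
\item[(b)] The morphism $X\to\on{Spec}\mc A$ given by $s=x$ is finite and flat over
$\{g\ne0\}$, possibly with empty fibers.
\end{enumerate}
Property (b) can be achieved because the two varieties have the same dimension. By (a), the
$v_\nu$ form a basis of $\mc O$ once all shifts $g(s+\mu)$, $\mu\in\Z^L$, are inverted.

We call $\eta$ {\it good\/} if, for some such choice, the top homogeneous part of $g$ does not
vanish at $\eta$. Good vectors are Zariski dense in $\C^L$. If $\eta$ is good, then $g$ does not
vanish identically on any line with direction $\eta$.

\begin{thm}
\label{factors}
Let $f\in\mc S_r$. For all sufficiently divisible $q$, the space $\langle f\rangle_q$ is a
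$q$-module, and each of its composition factors is a composition factor of some
$\bar E(\delta,c,\eta)$, where $\delta$ has order at most $r$ and $\eta$ is good.
\end{thm}

\begin{proof}
We use induction on $r$. The sequences with the stated property form a $\K$-space. Since good
vectors are Zariski dense, we may assume that $f$ is the coefficient of $\eps^j$ in \eqref{esum}
with $e=\eps\eta$ and $\eta$ good.

Let $\Phi(x^\mu)$ be the expression \eqref{esum} with $e=\eps\eta$ and with $c$ replaced by $c+\mu$.
The operator $x_i-x_i\der_{x_i}$ multiplies the summand by $(na+bk+c+\eps\eta)_i$. Hence $\la\cdot s$
multiplies it by $\la\cdot(na+c+\eps\eta)$. The operators $z_lx^{b^l}$ and $w^qx^{qa}$ shift $k_l$
by $1$ and $n$ by $q$ in the summand. By Lemma \ref{class}, $\Phi$ defines a $\K[\eps]$-linear map
\[
E\to(\mc S_r/\mc S_{r-1})[[\eps]]
\]
that commutes with $T$. The target has no $\eps$-torsion, so the coefficient of $\eps^j$ factors
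through $E'/\eps^{j+1}E'$. This module is an iterated extension of copies of $\bar E$.
Thus the image of $\langle f\rangle_q$ in $\mc S_r/\mc S_{r-1}$ has the required composition factors.

The kernel $\langle f\rangle_q\cap\mc S_{r-1}$ is finitely generated over the Noetherian ring
$\K\langle T^{\pm1}\rangle$. By induction it is finite-dimensional. It remains to apply the
induction hypothesis to a basis of this kernel.
\end{proof}

\subsection{The module of the sum $S$}

Let $t=T^{-1}$ for $q=1$, so that $n=t\der_t$. Put
\[
\mc L_l=\mc D/\mc D\bigl(Q_l(t\der_t)-t\bigr),\qquad
\mc N=\mc L_0\ox_{\C[t^{\pm1}]}\dots\ox_{\C[t^{\pm1}]}\mc L_m,\qquad
M(\rho)=\K\ox_{\C[n]}\mc N.
\]
Each $\mc L_l$ is a connection of rank $19$ on $\C^\times$. It is the direct image of
$x^c\exp(-\sum x_i)$ under the map $t=-x_1\cdots x_{19}$, where $c$ is the list of roots of $Q_l$,
see \cite[Theorem 5.3.1]{K}. Viewing $M(\rho)$ as a $q$-module corresponds to taking the direct
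image under $t\mapsto t^{-q}$.

The series $\sum_k t^k/(Q_l(1)\cdots Q_l(k))$ is a solution of $\mc L_l$, and $\sum_nS(n)t^n$ is the
product of these series. Hence $\langle S\rangle_1$ is a subquotient of $M(\rho)$.
Each series is a transcendental entire function of order $1/19$, so it has infinitely many zeros.
Their product is therefore not a polynomial, and $S\ne0$.

\section{Passage to generic parameters}
\label{s4}

\subsection{Conjugation of monodromy}

We use the irregular Riemann--Hilbert correspondence in the following form.

\begin{thm}[\cite{DK, I, BHHS}]
\label{RH}
Let $\si\in\on{Aut}\C$. For every smooth complex variety, $\si$ induces a $\si$-semilinear
autoequivalence of the bounded derived category of algebraic holonomic $\mc D$-modules.
These functors are exact and commute with direct images, inverse images, and tensor products.
If $\mc E$ is a regular connection and $f$ is a regular function, then $\mc E\ox e^f$ goes to
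$\mc E^\si\ox e^f$, where $\mc E^\si$ is the regular connection whose monodromy is obtained from
that of $\mc E$ by applying $\si$.
\end{thm}

Indeed, by \cite{DK} and \cite{I}, the category is equivalent to the category of algebraic
$\C$-constructible enhanced ind-sheaves, compatibly with the $t$-structures and the operations.
On that side, $\si$ acts by changing the scalars and commutes with the operations, see \cite{BHHS}.
Changing the scalars preserves constructibility and the $t$-structure, and fixes the sheaf of $e^f$.
Note that these functors do not move the points of the variety.

\subsection{Generic relation}

Write $\mathbf e(\zeta)=(\exp(2\pi\sqrt{-1}\,\zeta_i))_i$ for a vector $\zeta$. Consider the property
\begin{equation}
\label{P}
M(\rho)\ \text{ and }\ \bigotimes_{j=1}^J\bar E(\delta_j,c_j,\eta_j)\
\text{ have a common composition factor}
\end{equation}
as $q$-modules, where all $\delta_j$ have order at most $r$ and all $\eta_j$ are good.

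\begin{thm}
\label{generic}
Assume the hypothesis of Theorem \ref{main}. Suppose that a nonzero solution $f$ of the minimal
recurrence of $S$ lies in the algebra generated by $\mc S_r$. Then \eqref{P} holds for new
parameters of the following kind.
\begin{enumerate}
\item[(i)] The $\rho_{l,i}$ belong to a family $\al=(\al_1,\dots,\al_N)$ that is algebraically
independent over the field $\Bbbk$ generated by the numbers $z_l,w$ of all the data $\delta_j$.
\item[(ii)] Each $c_j$ is the sum of a rational vector and $\gamma_j\al$, where $\gamma_j$ is a
rational matrix.
\end{enumerate}
\end{thm}

\begin{proof}
The module $\langle f\rangle_q$ is a subquotient of $M(\rho)$. It is also a subquotient of a sum of
tensor products of modules generated by elements of $\mc S_r$. By Theorem \ref{factors},
property \eqref{P} holds for the original $\rho$. Fix $q$, the $\eta_j$, and the matrices $a,b$ of
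the data. Let $Z$ be the set of vectors $\zeta=(\rho,c_1,\dots,c_J)$ for which \eqref{P} holds with
some choice of the numbers $z_l,w$.

Applying $\si\in\on{Aut}\C$ to all coefficients shows that $\si Z=Z$.

Next, let $\zeta\in Z$ and $\mathbf e(\zeta')=\si\mathbf e(\zeta)$. We claim that \eqref{P} holds
for $\zeta'$ with the same $z_l,w$. The regular part of \eqref{conn} has monodromy
$\mathbf e(\la\cdot c)\exp(2\pi\sqrt{-1}\,\eps\,\la\cdot\eta)$ along the loop $\la$. Since $\eta$ is an
integer vector, its conjugate by $\si$ is the monodromy for $c'$, up to a rescaling of $\eps$.
By Theorem \ref{RH} and \eqref{stab}, conjugation carries $\bar E(\delta_j,c_j,\eta_j)$ to
$\bar E(\delta_j,c'_j,\eta_j)$. Similarly, it carries $M(\rho)$ to $M(\rho')$. It permutes the regular
connections of rank one, so by Section \ref{mellin} it respects composition factors and tensor
products of $q$-modules. This proves the claim.

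By Lemma \ref{simpson}, $Z$ contains a point $\zeta$ of an affine subspace $Y$ defined over $\Q$
such that $\mathbf e(\zeta)$ is generic in $\mathbf e(Y)$ over $\bar\Q$. By the same lemma, no nonzero
rational linear form in $\rho$ is constant on $Y$. Fix the numbers $z_l,w$ for $\zeta$, and let
$\Bbbk$ be the field they generate. A very general point $\zeta'\in Y$ is generic over $\Bbbk$,
and $\mathbf e(\zeta')$ is conjugate to $\mathbf e(\zeta)$. By the claim, \eqref{P} holds at $\zeta'$
with the same $z_l,w$. Complete $\rho$ to a system $\al$ of rational affine coordinates on $Y$,
and evaluate them at $\zeta'$.
\end{proof}

\section{Eigenvalues of the $p$-curvature}
\label{s5}

In Sections \ref{s5} and \ref{s6} the parameters are as in Theorem \ref{generic}. The field
$\Bbbk(n,\al)$ is purely transcendental over $\Bbbk$. When we speak of algebraic functions, we
therefore regard $\xi=(n,\al_1,\dots,\al_N)$ as a column of indeterminates. Put
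\[
\Omega=\overline{\C(n,\al)},\qquad \Omega_0=\overline{\C(\al)}\subset\Omega,
\]
and let $\hat\Omega$ be the field of Puiseux series in $\eps$ over $\Omega$.

\subsection{Bethe ansatz equations of a datum}

Let $\bar E=\bar E(\delta,c,\eta)$ be one of the factors in \eqref{P}, with $c\in\gamma\al+\Q^L$.
Let $A$ be the rational matrix such that $A\xi=na+\gamma\al$. A {\it Bethe solution\/} is a
vector $x\in(\hat\Omega^\times)^L$ such that
\begin{equation}
\label{BAE}
x=A\xi+b\ka+\eps\eta,\qquad z_l\,x^{b^l}=1\quad\text{for all }l,
\end{equation}
for some vector $\ka$ with entries in $\hat\Omega$. Its {\it value\/} is $\Psi(x)=w^qx^{qa}$.

\begin{lem}
\label{bethe}
There is a nonzero $\bar\chi\in\Bbbk(n,\al)[Y]$ with the following properties. For large $p$,
the operator $\phi_p(\bar\chi)(T^p)$ vanishes on the reduction of $\bar E$. Every nonzero root
of $\bar\chi$ is the limit of $\Psi(x)$ as $\eps\to0$ for some Bethe solution $x$.
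\end{lem}

\begin{proof}
Let $\chi(s,Y)\in\mc A[1/g][Y]$ be the characteristic polynomial of $w^qx^{qa}$ for the finite flat
morphism in Section \ref{good}(b). It is defined over $\Bbbk$, and for large $j$,
\begin{equation}
\label{CH}
g(x)^j\,\chi(x,w^qx^{qa})=0\quad\text{in }\mc O.
\end{equation}
Since $\eta$ is good, the polynomial $\chi(A\xi+\eps\eta,Y)$ is defined, and its roots are the values
of the Bethe solutions. Let $\bar\chi$ be the lowest nonzero coefficient of its Laurent expansion
in $\eps$. Then the nonzero roots of $\bar\chi$ are limits of these values.

Reduce modulo $\mathfrak p$ the matrices of the operators $x_i^{\pm1}$ in the basis $(v_\nu)$,
keeping $s$ variable. Let $V$ be the resulting space over $\on{Frac}\mc A_\F$. The operators $x_i$
on $V$ commute and satisfy the equations of $X$. The vector $1$ generates $V$ and satisfies
$(\la\cdot s)1=(\la\cdot x)1$. Hence $V$ is a quotient of $\on{Frac}\mc A_\F\ox_{\mc A_\F}\mc O_\F$.

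On $\F[x^{\pm1}]$ we have $h(x_i-x_i\der_{x_i})=x_i^p$, since both sides commute with multiplication
by $x_1,\dots,x_L$ and agree on $1$. Thus $\sum_i\la_ix_i^p$ acts on $V$ as the scalar
$\la\cdot h(s)$. Raising \eqref{CH} to the $p$-th power, we obtain
\[
\chi^{(p)}\bigl(h(s),(w^qx^{qa})^p\bigr)=0\quad\text{on }V,
\]
where $\chi^{(p)}$ is obtained by raising the coefficients of $\chi$ to the $p$-th power.
Since $\eta$ is good, we may substitute $s=na+c+\eps\eta$ in this matrix identity. Then
$h(s)=A\,h(\xi)+h(\eps)\eta$. Therefore the reduction of $E\ox_{\K[\eps]}\K(\eps)$ is killed by an
operator of the form
\[
C=\phi_p(\bar\chi)(T^p)+O(\eps).
\]

Let $v\in E$ lift one of the vectors of a basis of $\bar E$. Let $\Lambda\in\K[\eps]\langle T\rangle$ be
its minimal operator over $\K(\eps)$, normalized so that $\eps$ does not divide $\Lambda$.
Then $\Lambda v$ is $\K[\eps]$-torsion, so $\Lambda|_{\eps=0}$ kills the image of $v$ in $\bar E$.
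For large $p$, the operator $\Lambda$ remains minimal and not divisible by $\eps$. Hence $C=C'\Lambda$
for some $C'\in\F(n,\eps)\langle T^{\pm1}\rangle$. The ring $\F(n)\langle T^{\pm1}\rangle$ has no zero
divisors, so $C'$ has no pole at $\eps=0$. Setting $\eps=0$, we see that $\phi_p(\bar\chi)(T^p)$ kills
the image of $v$ in the reduction of $\bar E$. The lemma is proved.
\end{proof}

\subsection{Bethe ansatz equations of the sum $S$}

A {\it Bethe point\/} of $S$ is a solution $(u,y_0,\dots,y_m)\in\Omega^{m+2}$ of the system
\begin{equation}
\label{BS}
Q_0(y_0)=\dots=Q_m(y_m)=u,\qquad y_0+\dots+y_m=n.
\end{equation}
Let $F(n,u)=\prod(n-y_0-\dots-y_m)$, the product being taken over all tuples of roots of the
equations $Q_l(y_l)=u$. This is a polynomial in $n,u,\rho$ with integer coefficients. Let
$u_1,\dots,u_D$ be its roots in $u$. By Lemma \ref{points}, $F$ is irreducible over $\Omega_0$,
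$D\ge19$, and the powers $u_1^q,\dots,u_D^q$ are nonzero and distinct for every $q$.

\begin{lem}
\label{target}
For large $p$, the $p$-curvature of the $q$-module $M(\rho)$ has characteristic polynomial
$\phi_p\bigl(\prod_i(Y-u_i^{-q})\bigr)$. The module $M(\rho)$ is simple for every $q$.
\end{lem}

\begin{proof}
On the reduction of $\mc L_l$, the relation $t\cdot1=Q_l(n)\cdot1$ gives
\[
t^p=\prod_{Q_l(\beta)=0}\bigl(h(n)-h(\beta)\bigr).
\]
This equation for the $\F[t^{\pm1}]$-linear operator $h(n)$ has degree $19$, and it is irreducible
over $\F(t)$ for $p\ne19$. So it is the characteristic equation. On a tensor product, $h(n)$ acts as
the sum of its actions on the factors. Hence, on the reduction $\mc N_\F$, the operator $h(n)$ has
characteristic polynomial $F(\,\cdot\,,t^p)$, with $\rho$ replaced by $h(\rho)$.

It follows that $\mc N_\F$ has rank $pD$ over $\F[h(n)]$, and so rank $D$ over $\F[n]$.
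Moreover, it is killed by $\phi_p(F)(t^p)$. The finitely many relations defining $\mc N$ hold in the
reduction of $M(\rho)$, which is therefore a quotient of $\F(n)\ox_{\F[n]}\mc N_\F$.
It is nonzero by \eqref{P}. By the Bertini--Noether theorem, $\phi_p(F)$ is irreducible over
$\F(h(n))$ for large $p$. Hence, up to a scalar, it is the characteristic polynomial of $t^p$.
This proves the first statement.

The polynomial $\prod_i(Y-u_i^{-q})$ is irreducible over $\Omega_0(n)$ as well. Its image under $\phi_p$
is thus irreducible over $\F(h(n))$ for large $p$, which excludes proper nonzero submodules.
\end{proof}

\subsection{Comparison of eigenvalues}

\begin{thm}
\label{ratio}
After replacing $q$ by a multiple and renumbering the $u_i$, there are Bethe solutions
$x',x''$ of one of the data $\delta_j$ such that
\begin{equation}
\label{rat}
\lim_{\eps\to0}\frac{\Psi(x')}{\Psi(x'')}=\frac{u_1^{-q}}{u_2^{-q}}\,.
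\end{equation}
\end{thm}

\begin{proof}
Let $E_j$ be the semisimplification of $\bar E(\delta_j,c_j,\eta_j)$. By \eqref{P} and Lemma
\ref{target}, $M=M(\rho)$ is a composition factor of $\bigotimes_jE_j$. So $M$ corresponds to a
representation of the Galois group $\mc G$ of $\bigoplus_jE_j$. This group is reductive, and we
enlarge $q$ to make it connected.

Since $M$ is simple of dimension greater than one, some simple ideal of $\on{Lie}\mc G$ acts
nontrivially on it. This ideal also acts nontrivially on some $E_j$. It therefore gives a
$q$-module $U$ that embeds both in $\on{End}M$ and in $\on{End}E_j$, and whose image in
$\on{End}M$ is not commutative.

Reduce modulo a large $p$. The $p$-curvature of $\on{End}M$ is conjugation by the $p$-curvature
of $M$. The latter has distinct eigenvalues, so the conjugation is semisimple and its fixed
space is commutative. Hence the $p$-curvature of $U$ has an eigenvalue different from $1$.
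That eigenvalue is a ratio of two distinct eigenvalues on $M$, and also a ratio of two eigenvalues
on $E_j$.

Let $\psi',\psi''$ run over the nonzero roots of the polynomial $\bar\chi$ attached to $E_j$ by Lemma
\ref{bethe}. We have shown that the resultant of
\[
\prod_{i\ne i'}\bigl(Y-u_i^{-q}/u_{i'}^{-q}\bigr)\qquad\text{and}\qquad
\prod_{\psi',\psi''}\bigl(Y-\psi'/\psi''\bigr)
\]
is killed by $\phi_p$ for all large $p$. This resultant lies in $\Bbbk(n,\al)$, so it is zero.
Now \eqref{rat} follows from Lemma \ref{bethe}.
\end{proof}

\section{Hessians}
\label{s6}

\subsection{The Hessian of a Bethe solution}

Let $\der_0=\der_n$ and $\der_i=\der_{\al_i}$. These derivations act on $\hat\Omega$ coefficientwise.
For a solution $x$ of \eqref{BAE}, let $\der x=A+b\,\der\ka$ be its Jacobian matrix. Put
\[
\Delta=\on{diag}(1/x_1,\dots,1/x_L),\qquad G(x)=A^{\top}\!\Delta\,\der x .
\]
The logarithmic derivative of \eqref{BAE} gives
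\begin{equation}
\label{dB}
b^{\top}\!\Delta\,\der x=0 .
\end{equation}
Hence $G(x)=(\der x)^{\top}\!\Delta\,\der x$ is symmetric. Each row of $G(x)$ is a logarithmic gradient,
and row $0$ is that of $x^a$. Therefore
\begin{equation}
\label{dG}
\der_0G(x)_{ij}=\der_jG(x)_{i0}=\der_jG(x)_{0i}=q^{-1}\der_j\der_i\log\Psi(x).
\end{equation}

A Bethe point of $S$ is a solution of a system \eqref{BAE} of order $m$ with $\eta=0$.
Namely, take $\ka=(y_1,\dots,y_m)$ and $y_0=n-y_1-\dots-y_m$, and let the coordinates of $x$ be
the differences $\beta-y_l$, where $\beta$ runs over the roots $0,\pm\rho_{l,i}$ of $Q_l$.
With $z_l=1$ and $w=-1$, its value is $u^{-q}$.

Let $G_1,G_2$ be the Hessians of the two Bethe points in \eqref{rat}, and let $G_3,G_4$ be those of
two further Bethe points. Fix the place of $\Omega$ that Lemma \ref{place} provides for these four
points. Compose the $\eps$-adic place of $\hat\Omega$ with it, and denote the resulting
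valuation by $\on{val}$. A matrix is called {\it integral\/} if its entries have nonnegative valuation.

\subsection{Upper bound}

\begin{lem}
\label{rank}
If $x$ is a Bethe solution of order at most $r$, then $G(x)$ is the sum of an integral matrix
and a matrix of rank at most $r$.
\end{lem}

\begin{proof}
Let $I=\{i:\on{val}x_i>0\}$, and write $A_i,b_i$ for the rows of $A,b$. Suppose that
$\sum_{i\in I}\la_ib_i=0$ with rational $\la_i$. Then
\[
\sum_{i\in I}\la_iA_i\xi=\sum_{i\in I}\la_i(x_i-\eps\eta_i)
\]
has positive valuation. The coordinates of $\xi$ have $\Q$-linearly independent residues,
so $\sum_{i\in I}\la_iA_i=0$. Thus there is a rational matrix $\Theta$ with $A_i=b_i\Theta$ for all
$i\in I$.

Put $A'=A-b\Theta$. By \eqref{dB},
\[
G(x)=A'^{\top}\!\Delta\,\der x=A'^{\top}\!\Delta A'+A'^{\top}\!\Delta\,b\,(\Theta+\der\ka).
\]
The first term is integral, because the rows of $A'$ indexed by $I$ vanish.
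The second term has rank at most $r$.
\end{proof}

\subsection{Lower bound}

\begin{lem}
\label{lower}
If $G_1-G_2-G_3+G_4$ is the sum of an integral matrix and a matrix $H$, then $\on{rank}H\ge4m$.
\end{lem}

\begin{proof}
For the Bethe point with number $\nu=1,\dots,4$, put $B_\nu=b^{\top}\!\Delta_\nu b$ and
$J_\nu=A^{\top}\!\Delta_\nu b$. The matrix $\Delta_\nu$ is integral, since $u_\nu$ has nonzero residue.
The $m\times m$ matrix $B_\nu$ represents the quadratic form
\[
-\sum_{l=0}^m\frac{Q_l'(y_{l,\nu})}{Q_l(y_{l,\nu})}\,dy_l^2,\qquad dy_0=-dy_1-\dots-dy_m .
\]
By Lemma \ref{place}, its residue is zero.

For $l\ge1$, the row of $J_\nu$ indexed by $\rho_{l,i}$ has the entry
$2\rho_{l,i}/(y_{l,\nu}^2-\rho_{l,i}^2)$ in column $l$, and zeros elsewhere. For each $l$, the residues
of the $\rho_{l,i}^2$ are distinct and nonzero, and the residues of the four $y_{l,\nu}^2$ are distinct.
By Cauchy's determinant formula, the residue of $J=(J_1\ J_2\ J_3\ J_4)$ has rank $4m$.
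Hence $J$ has an integral left inverse $K$.

Equation \eqref{dB} reads $B_\nu\,\der\ka=-J_\nu^{\top}$. Since $J_\nu$ has rank $m$, the matrix $B_\nu$ is
invertible, and
\[
G_\nu=A^{\top}\!\Delta_\nu A-J_\nu B_\nu^{-1}J_\nu^{\top}.
\]
Let $B=\on{diag}(-B_1,B_2,B_3,-B_4)$. Then $KHK^{\top}=B^{-1}+C=B^{-1}(1+BC)$ with $C$ integral.
The residue of $B$ is zero, so this $4m\times4m$ matrix is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{end}

Suppose that a nonzero solution of the minimal recurrence of $S$ belongs to the algebra generated
by $\mc S_r$. By Lemma \ref{class}, it suffices to show that $r\ge m$.

Apply Theorems \ref{generic} and \ref{ratio}, and put
\[
W=G_1-G_2-G(x')+G(x'').
\]
By \eqref{rat} and \eqref{dG}, the matrix $\der_0W$ contains only positive powers of $\eps$.
Thus the coefficients of the nonpositive powers of $\eps$ in $W$ lie in $\ker\der_0=\Omega_0$.

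By Lemma \ref{points}, some $\tau\in\on{Gal}(\Omega/\Omega_0(n))$ takes the Bethe points $1,2$ to the
points $3,4$. Let $\tau$ act on $\hat\Omega$ coefficientwise. It commutes with the derivations and
permutes the Bethe solutions. The matrix $W-\tau W$ contains only positive powers of $\eps$,
so it is integral. We have
\[
G_1-G_2-G_3+G_4=G(x')-G(x'')-G(\tau x')+G(\tau x'')+(W-\tau W).
\]
By Lemma \ref{rank}, the right-hand side is the sum of an integral matrix and a matrix of rank at
most $4r$. Lemma \ref{lower} gives $4r\ge4m$. \qed

\section{Special cases}
\label{s7}

\subsection{Sums of positive integers}

\begin{cor}
Let $p_{l,i}$ be $9(m+1)$ distinct primes. The sequence of positive integers
\[
\sum_{\substack{k_0+\dots+k_m=n\\ k_l\ge0}}\ \prod_{l=0}^m\ \prod_{j=k_l+1}^n
j\,(j^2+p_{l,1})\cdots(j^2+p_{l,9})
\]
is an $m$-fold hypergeometric sum that does not belong to $\mc R_{m-1}$. In particular,
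\[
\mc R_0\subsetneq\mc R_1\subsetneq\mc R_2\subsetneq\cdots .
\]
\end{cor}

\begin{proof}
Take $\rho_{l,i}=\sqrt{-p_{l,i}}$. These numbers and $1$ are linearly independent over $\Q$.
The sequence equals $S(n)\prod_lQ_l(1)\cdots Q_l(n)$, and the second factor is a unit of $\mc R_0$.
\end{proof}

\subsection{Harmonic numbers}

Section \ref{end} proves Theorem \ref{main} for the algebra generated by $\mc S_{m-1}$. This space
contains the derivatives of $(m-1)$-fold sums with respect to the parameters $c_i$. Hence $S$ still
needs $m$ summations if the summands in \eqref{sum} may be multiplied by polynomials in harmonic
numbers $\sum_{j=1}^{\ell}j^{-d}$, where $d\ge1$ and $\ell=\ell(n,k)$ is an integer affine form that
is nonnegative on $\Pi$.

\appendix

\section{Bethe points of the sum $S$}
\label{appA}

\subsection{Monodromy}

Let $\mc W$ be the variety of tuples $(n,u_\nu,y_{l,\nu},Q_l)$, where $\nu=1,\dots,4$ and
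$l=0,\dots,m$, subject to the following conditions. Each $Q_l$ is an odd monic polynomial of degree
$19$. Equations \eqref{BS} hold for every $\nu$. For each $l$, the four numbers $y_{l,\nu}^2$ are
nonzero and distinct.

Given $n,u_\nu,y_{l,\nu}$, the equations impose four independent linear conditions on the nine free
coefficients of each $Q_l$. Hence $\mc W$ is irreducible of dimension
\[
1+4+4m+5(m+1)=1+9(m+1),
\]
and $u_1,\dots,u_4$ are algebraically independent functions on it.

\begin{lem}
\label{points}
The polynomial $F$ is irreducible over $\Omega_0$ and has degree $D\ge19$ in $u$.
Its roots correspond bijectively to the Bethe points. Any four distinct Bethe points define
a generic point of $\mc W$; in particular, the powers $u_i^q$ are nonzero and distinct.
The group $\on{Gal}(\Omega/\Omega_0(n))$ is doubly transitive on the Bethe points.
\end{lem}

\begin{proof}
Let $u$ be transcendental over $\Omega_0$, and let $y_l,y_l'$ be roots of $Q_l(y)=u$. Suppose that
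$\sum y_l=\pm\sum y_l'$. Differentiating with respect to the coefficients of $y$ and $y^3$ in $Q_l$,
with $u$ fixed, we get
\[
y_l^j/Q_l'(y_l)=\pm\,y_l'^{\,j}/Q_l'(y_l'),\qquad j=1,3 .
\]
Hence $y_l^2=y_l'^{\,2}$. Since $Q_l$ is odd and $u\ne0$, we have $y_l=y_l'$ for all $l$, and the
sign is $+$. The coordinate $u$ of a Bethe point is transcendental over $\Omega_0$, because $n$ is.
It follows that distinct Bethe points have distinct values of $u^2$, and so distinct values
of $y_l^2$ for each $l$.

The finite critical values of $Q_l$ are nonzero homogeneous functions of positive degree in
$\rho_{l,1},\dots,\rho_{l,9}$. They are therefore disjoint for different $l$. The monodromy of a
polynomial is generated by the inertia at its finite critical values. So the monodromy in $u$ is
transitive on the tuples $(y_0,\dots,y_m)$. Different tuples have different sums, and $F$ is monic
in $n$. Hence $F$ is irreducible.

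As $u\to\infty$, we have $y_l=\omega_lu^{1/19}+o(1)$ with $\omega_l^{19}=1$. Thus $19D$ is the number
of tuples with $\sum\omega_l\ne0$. All tuples with $\omega_1=\dots=\omega_m$ qualify, so $D\ge19$.

Four distinct Bethe points define a point of $\mc W$ of transcendence degree at least $1+9(m+1)$,
that is, a generic point. Hence the Galois group of $F$ over the field generated by $\C$, $n$, and
the coefficients of the $Q_l$ is $4$-transitive. The image of $\on{Gal}(\Omega/\Omega_0(n))$ is a
transitive normal subgroup of it. A point stabilizer of this subgroup is normal in a doubly
transitive group, so it is either transitive on the other points or trivial. In the second case
we would obtain a group of order $D$ whose automorphisms are $3$-transitive on its nonidentity
elements. This is impossible for $D>4$.
\end{proof}

\subsection{Four degenerate points}

\begin{lem}
\label{place}
For any four distinct Bethe points, there is a place $\Omega\to\C\cup\{\infty\}$, identical on $\C$,
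with the following properties.
\begin{enumerate}
\item[(i)] The residues of $n,\al_1,\dots,\al_N$ are finite and linearly independent over $\Q$.
\item[(ii)] The four points specialize to a point of $\mc W$ at which $u_\nu\ne0$ and
$Q_l'(y_{l,\nu})=0$ for all $l,\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose nonzero complex numbers $n,u_\nu,y_{l,\nu}$ such that $\sum_ly_{l,\nu}=n$ and the four
$y_{l,\nu}^2$ are distinct for each $l$. Write $Q_l(y)=yP_l(y^2)$. The conditions
$Q_l(y_{l,\nu})=u_\nu$ and $Q_l'(y_{l,\nu})=0$ prescribe the values and derivatives of $P_l$ at four
points. The monic solutions of degree nine form a pencil
\[
P_l(Y)=P_l^0(Y)+t_l\prod_{\nu=1}^4(Y-y_{l,\nu}^2)^2 .
\]
The two polynomials on the right are coprime, since $u_\nu\ne0$. So analytic continuation in $t_l$
permutes the nine roots of $P_l$ transitively. As $t_l\to\infty$, exactly one root is unbounded,
and after continuation this can be any given root. Hence no nontrivial linear combination of the
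square roots of the nine roots is constant in $t_l$. For very general $t_0,\dots,t_m$, the number $n$
and these $9(m+1)$ square roots are therefore linearly independent over $\Q$.

We have obtained a point of $\mc W$ as in (ii). Give very general values to the $\al_i$ that are not
among the $\rho_{l,i}$. By Lemma \ref{points}, this is a specialization of the four Bethe points.
Extend it to a place of $\Omega$. The $\rho_{l,i}$ go to the square roots above, up to order and sign,
which proves (i).
\end{proof}

\section{Sets stable under two Galois actions}
\label{appB}

We use two classical theorems. The first is a consequence of Ax's theorem \cite{Ax}: if
$Y\subset\C^d$ is an irreducible algebraic variety and $\mathbf e(Y)$ lies in an algebraic variety
of dimension $\dim Y$, then $Y$ is a translate of a linear subspace defined over $\Q$.
The second is the Gelfond--Schneider theorem: if $\beta$ and $\exp(2\pi\sqrt{-1}\,\beta)$ are both
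algebraic, then $\beta\in\Q$.

\begin{lem}[cf.\ \cite{Si}]
\label{simpson}
Let $Z\subset\C^d$ be stable under the moves $\zeta\mapsto\si\zeta$ and $\zeta\mapsto\zeta'$, where
$\si\in\on{Aut}\C$ and $\mathbf e(\zeta')=\si\mathbf e(\zeta)$. Let $\zeta^0\in Z$. Then $Z$ contains all
very general points of an affine subspace $Y$ defined over $\Q$ with the following property: every
rational linear form that is constant on $Y$ takes a rational value at $\zeta^0$.
\end{lem}

\begin{proof}
We may assume that every point of $Z$ is obtained from $\zeta^0$ by a sequence of moves.
The moves preserve the set of rational linear forms that take a rational value at the point.
Choose $\zeta\in Z$ of maximal transcendence degree $j$ over $\Q$. Let $Y$ be its Zariski closure
over $\bar\Q$.

For every $\zeta'\in Z$, the closure $Y'$ of $\mathbf e(\zeta')$ over $\bar\Q$ has dimension at most $j$.
Indeed, all logarithms of generic points of $Y'$ belong to $Z$, and $Z$ lies in a countable union of
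varieties of dimension at most $j$.

All generic points of $Y$ belong to $Z$. Their exponentials thus lie in a countable union of
varieties of dimension at most $j$ defined over $\bar\Q$. By Baire's theorem and the irreducibility
of $Y$, one of these varieties contains $\mathbf e(Y)$. By Ax's theorem, $Y$ is a translate of a
rational subspace. The coset $\mathbf e(Y)$ is then a component of that variety, so it is defined
over $\bar\Q$.

If an integer linear form is constant on $Y$, then its value $\beta$ and $\exp(2\pi\sqrt{-1}\,\beta)$
are both algebraic. Hence $\beta\in\Q$. So $Y$ is defined over $\Q$, and the form takes a rational
value at $\zeta$ and therefore at $\zeta^0$.
\end{proof}

\end{document}
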